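\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\essosc}{\operatornamewithlimits{ess\,osc}}

\title[H\"older continuity for nonlocal kinetic equations]{Local H\"older continuity for doubly nonlinear kinetic equations with nonlocal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{H\"older continuity, kinetic equation, fractional $p$-Laplacian, intrinsic scaling}
\subjclass[2020]{Primary 35B65. Secondary 35K65, 35K67, 35K70, 35R11}

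\begin{document}

\begin{abstract}
We prove that locally bounded weak solutions of the kinetic fractional $p$-Laplace equation with bounded tails are locally H\"older continuous, for all $1<p<\infty$ and $0<s<1$ and for merely measurable kernels. The same holds for sign-changing energy solutions of the doubly nonlinear equation in which the transport acts on $|u|^{q-1}u$, for every $q>0$. The proof is quantitative and rests on intrinsic scaling.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the continuity of the solutions $u=u(t,x,v)$, $x,v\in\R^d$, of the kinetic equation
\begin{equation}\label{eq}
(\partial_t+v\cdot\nabla_x)\beta(u)+\mathcal Lu=f,
\end{equation}
where the diffusion acts on the velocity alone:
\[
\mathcal Lu(v)=\mathrm{p.v.}\int_{\R^d}|u(v)-u(v')|^{p-2}\big(u(v)-u(v')\big)K(t,x,v,v')\,dv'.
\]
The kernel $K$ is measurable, symmetric and comparable to $|v-v'|^{-d-sp}$. For $\beta(u)=u$ this is the kinetic fractional $p$-Laplace equation, a nonlinear version of the equations that model the Boltzmann equation without cutoff. We show that its bounded weak solutions are locally H\"older continuous for all $p>1$, $s\in(0,1)$ and $d\ge1$. For solutions satisfying the natural energy inequalities, the result extends to every increasing $\beta$ such that $d\beta$ is a doubling measure. This includes $\beta(u)=|u|^{q-1}u$ for all $q>0$.

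In the linear case, $p=2$ and $\beta(u)=u$, H\"older continuity is due to Imbert and Silvestre \cite{IS}; see also \cite{Lo,St}, and \cite{GN,GIMV} for local diffusion of linear growth. For $\beta(u)=u$ and solutions independent of $x$, the equation is parabolic, and all $p$ were treated in \cite{APT,Li}. Much less is known when transport and $p$-growth occur together. Boundedness and gain of integrability for nonlocal kinetic equations are studied by Anceschi and Piccinini \cite{AP}, by Anceschi, Palatucci and Piccinini \cite{APP}, and by Niebel \cite{Ni}. Dietert, Niebel and Zacher \cite{DNZ} prove local boundedness for local diffusion with $p$-growth, in a range of $p$ around $2$, and raise the question of a H\"older estimate in that setting. We know of no published continuity theorem for the nonlocal kinetic equation \eqref{eq} with $p\ne2$, even for $\beta(u)=u$ and $K=|v-v'|^{-d-sp}$.

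Our starting point is the form of intrinsic scaling \cite{DB} used by Henriques and Laleoglu \cite{HL} for $\partial_tu^q=\Delta_pu$, with $p>2$ and $0<q<1$. They write the energy estimates for an auxiliary function $\J$ and use cylinders whose height contains one factor for each nonlinearity, with one geometry near $u=0$ and another away from it. In place of a Harnack inequality, they carry a bound from a small cylinder forward in time. This plan suits \eqref{eq}, for which the Harnack inequality fails even in the linear case \cite{KW}. We merge their two geometries into one time scale,
\[
\theta(k)=k^{1-p}\big(\beta(\mu+k)-\beta(\mu)\big),
\]
which governs the solution within distance $k$ of its infimum $\mu$. There is a similar scale at the supremum.

The parabolic argument then meets two obstacles. Changing the height of a kinetic cylinder changes its width in $x$, so a tall cylinder is not a stack of short ones. Moreover, energy estimates give no information at an individual position $x$. We therefore use a different alternative, which concerns the two time scales.

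If both scales become small, we look at a cylinder so short that $\beta(u)$ is almost freely transported in it. Should the oscillation fail to decrease, nonlocality would force $u$ to be near its infimum for most velocities on one set of points $(t,x)$, and near its supremum for most velocities on another. The straight lines joining the two sets give a contradiction. If instead one scale stays bounded from below, a pointwise bound survives along characteristics for a definite time. We then spread it by alternating jumps in velocity with free flights.

Several tools come from elsewhere. The use of the nonlocal term of good sign in the energy estimate goes back to \cite{CCV,Co} and is central in \cite{APT,Li}. Lemma~\ref{hypo} is an $L^1$ version of H\"ormander's commutator argument \cite{Ho}. Local clustering and the De Giorgi lemma with initial data are modelled on their parabolic counterparts in \cite{DGV}.

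No relation between $p$, $q$ and $d$ is needed. By contrast, local doubly nonlinear parabolic equations have H\"older continuous signed solutions in only part of the mixed degenerate and singular ranges \cite{Sk,Crit}. The nonlocal parabolic equation in the mixed ranges is studied in \cite{Mix}.

Section~2 contains the definitions, the main result and a lemma on the transfer of regularity. Section~3 introduces the intrinsic geometry and the basic estimates. In Section~4 we analyse the alternative and prove the theorem.

\section{Preliminaries and main result}

Fix $d\ge1$, $1<p<\infty$ and $0<s<1$, and put
\[
\sigma=sp,\qquad z=(t,x,v),\qquad Y=\partial_t+v\cdot\nabla_x,\qquad dm=\frac{dv'}{|v-v'|^{d+\sigma}}.
\]
For a function $g$ of $z$ we write $g'=g(t,x,v')$; a prime never denotes a derivative. We also write $a_\pm=\max\{\pm a,0\}$. The kernel is measurable and satisfies
\begin{equation}\label{K}
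K(t,x,v,v')=K(t,x,v',v),\qquad \Lambda^{-1}\le|v-v'|^{d+\sigma}K\le\Lambda .
\end{equation}
The function $\beta\colon\R\to\R$ is continuous and strictly increasing, and
\begin{equation}\label{doub}
D_0^{-1}\le\frac{\beta(a+h)-\beta(a)}{\beta(a)-\beta(a-h)}\le D_0\qquad\text{for all }a\in\R,\ h>0 .
\end{equation}
This holds for $\beta(a)=|a|^{q-1}a$, $q>0$, since both increments are comparable to $(|a|+h)^{q-1}h$. The \emph{data} are $d,p,s,\Lambda,D_0$. Positive constants $c$ and $C$ depend only on the data, unless stated otherwise.

Let $\Omega=D\times V$, with $D\subset\R^{1+d}$ and $V\subset\R^d$ open, and let $f\in L^\infty_{loc}(\Omega)$. Set
\[
\E(u,\varphi)=\frac12\int_{D\times\R^d}\int_{\R^d}|u-u'|^{p-2}(u-u')(\varphi-\varphi')K\,dv'\,dz .
\]
Test functions are Lipschitz and have compact support in $\Omega$.

\begin{definition}
A measurable $u\colon D\times\R^d\to\R$ is a (locally bounded) \emph{weak solution} of \eqref{eq} in $\Omega$ if
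\[
u\in L^\infty_{loc}(\Omega)\cap L^p_{loc}\big(D;W^{s,p}_{loc}(V)\big),\qquad
\int_{\R^d}\frac{|u(\cdot,\cdot,v)|^{p-1}}{(1+|v|)^{d+\sigma}}\,dv\in L^\infty_{loc}(D),
\]
and, for every test function $\varphi$,
\begin{equation}\label{weak}
-\int\beta(u)\,Y\varphi\,dz+\E(u,\varphi)=\int f\varphi\,dz .
\end{equation}
\end{definition}

For a general $\beta$, the auxiliary function used in \cite{HL} reads
\[
\J_k^\pm(u)=\pm\int_k^u(a-k)_\pm\,d\beta(a)\ge0 .
\]

\begin{definition}
A weak solution is an \emph{energy solution} if, for all $k\in\R$ and all test functions $\varphi\ge0$,
\begin{equation}\label{ent}
-\int\J_k^\pm(u)\,Y\varphi\,dz\pm\E\big(u,(u-k)_\pm\varphi\big)\le\pm\int f\,(u-k)_\pm\varphi\,dz .
\end{equation}
\end{definition}

Formally, \eqref{ent} comes from testing with $\pm(u-k)_\pm\varphi$. The next lemma justifies this step.

\begin{lemma}\label{chain}
Suppose that, outside a finite set, $\beta$ is $C^1$ with positive derivative. Then every weak solution with $\beta(u)\in L^p_{loc}(D;W^{s,p}_{loc}(V))$ is an energy solution. If $\beta(u)=|u|^{q-1}u$ with $q\ge1$, every weak solution is an energy solution.
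\end{lemma}

\begin{proof}
Let $b=\beta(u)$, let $h\in C^1(\R)$ have primitive $H$, and let a subscript $\eps$ denote mollification in all variables with an even kernel. Use $(h(b_\eps)\varphi)_\eps$ in \eqref{weak}. By Friedrichs' commutator lemma, $(Yb)_\eps-Yb_\eps\to0$ in $L^1_{loc}$; see \cite[Lemma II.1]{DL}. Hence the first term tends to $-\int H(b)Y\varphi\,dz$.

The test functions are supported in a fixed compact set, are bounded in $L^p(D;W^{s,p}(\R^d))$, and converge weakly in that space to $h(b)\varphi$. On functions with such support, $\E(u,\cdot)$ is a bounded linear functional. Thus
\[
-\int H(b)Y\varphi\,dz+\E\big(u,h(b)\varphi\big)=\int fh(b)\varphi\,dz .
\]
Choose $1$-Lipschitz functions $g_n\in C^1(\R)$, constant near each exceptional point, that converge locally uniformly to $\pm(\,\cdot-k)_\pm$. Take $h=g_n\circ\beta^{-1}$ and $H(\beta(k))=0$. The same weak convergence argument gives \eqref{ent}, with equality. For the last assertion, note that $|u|^{q-1}u$ is locally Lipschitz when $q\ge1$.
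\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $d\ge1$, $1<p<\infty$ and $0<s<1$, and assume \eqref{K} and \eqref{doub}. Then every energy solution of \eqref{eq} has a representative that is locally H\"older continuous in $\Omega$, with an exponent depending only on the data.

In particular, if $\beta(u)=u$, or more generally $\beta(u)=|u|^{q-1}u$ with $q\ge1$, this holds for every weak solution.
\end{theorem}

The quantitative estimate is Theorem~\ref{quant}.

\begin{remark}
For $0<q<1$ we do not prove that every weak solution satisfies \eqref{ent}. Outside the situation of Lemma~\ref{chain}, that inequality is a hypothesis. The estimate does hold uniformly in $\eps$ for all weak solutions with the regularized nonlinearities $\int_0^u(\eps+|a|)^{q-1}da$, which satisfy \eqref{doub} with $D_0=D_0(q)$. Our constants are not uniform as $s\to1$.
\end{remark}

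We use the Galilean group law and the cylinders
\begin{gather*}
z_0\circ z=(t_0+t,\ x_0+x+tv_0,\ v_0+v),\\
Q(\tau,r)=(-\tau,0)\times B_{\tau r}\times B_r,\qquad Q_{z_0}(\tau,r)=z_0\circ Q(\tau,r).
\end{gather*}
For a number $\rho>0$ we abbreviate $Q_\rho=Q(\rho,\rho)$. Finally, we put
\[
\|\varphi\|_*=\|\varphi\|_\infty+\|\nabla_v\varphi\|_\infty .
\]
The following lemma takes the place of the Sobolev inequality.

\begin{lemma}\label{hypo}
Let $0<\gamma\le1$, and let $F\in L^1(\R^{1+2d})$ have compact support. Assume that
\begin{gather*}
\|F\|_1\le M,\qquad \|F(\cdot,\cdot,\cdot+a)-F\|_1\le M|a|^\gamma\quad\text{for all }a\in\R^d,\\
-\int F\,Y\varphi\,dz\le M\|\varphi\|_*\quad\text{for all }0\le\varphi\in C^\infty(\R^{1+2d}).
\end{gather*}
Then, with $\kappa=\gamma/(2+\gamma)$ and $C=C(d,\gamma)$, for all $z$ and all $\lambda>0$,
\begin{gather}
\int|F(z_0\circ z)-F(z_0)|\,dz_0\le CM|z|^\kappa,\label{trans}\\
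|\{F\ge\lambda\}|\le C(M/\lambda)^{1+\kappa/(2d+1)}.\label{sob}
\end{gather}
\end{lemma}

\begin{proof}
Using $\|\varphi\|_\infty\pm\varphi$ in the last assumption, we get $|\int FY\varphi\,dz|\le2M\|\varphi\|_*$ for $\varphi$ of any sign. Mollification in $x$ preserves the assumptions, so in proving \eqref{trans} we may suppose that
\[
N=\sup_{0<|y|\le1}|y|^{-\kappa}\|F(\cdot,\cdot+y,\cdot)-F\|_1<\infty .
\]

Let $0<\eps\le1$ and $\ell=\eps^{2+\gamma}$, so that $\ell^\kappa=\eps^\gamma$. Let $\sharp$ denote convolution in $(x,v)$ with $\phi_\ell(x)\phi_\eps(v)$, where $\phi$ is a standard mollifier. Then $\|F-F^\sharp\|_1\le(M+N)\eps^\gamma$. The distribution $(YF)^\sharp$ is a measure of total variation at most $CM/\eps$. The difference $YF^\sharp-(YF)^\sharp$ equals
\[
\iint a\cdot\nabla\phi_\ell(y)\,\phi_\eps(a)\big[F(t,x-y,v-a)-F(t,x,v-a)\big]\,dy\,da,
\]
and its $L^1$ norm is at most $C\eps\ell^{-1}N\eps^\gamma=CN/\eps$. The flow $\Phi_h(z)=(t+h,x+hv,v)$ of $Y$ preserves measure. Therefore, for some $C_1\ge1$,
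\begin{equation}\label{flow}
\|F\circ\Phi_h-F\|_1\le C_1(M+N)\eps^\gamma\qquad\text{if }|h|\le\eps^{1+\gamma}.
\end{equation}

If we shift $v$ by $a$, apply $\Phi_h$, shift $v$ by $-a$ and apply $\Phi_{-h}$, the result is a shift of $x$ by $ha$. With $h=\eps^{1+\gamma}$ and $a=y/h$, this gives
\[
\|F(\cdot,\cdot+y,\cdot)-F\|_1\le2C_1(M+N)\eps^\gamma+2M\big(|y|\eps^{-1-\gamma}\big)^\gamma .
\]
The choice $\eps^\gamma=|y|^\kappa/(4C_1)$ yields $N\le N/2+CM$, so $N\le CM$. The map $z_0\mapsto z_0\circ z$ consists of $\Phi_t$, a shift in $x$ and a shift in $v$. Hence \eqref{trans} follows for $|z|\le1$. For $|z|>1$ it follows from $\|F\|_1\le M$.

Let $\bar F(z_0)$ be the mean of $F(z_0\circ z)$ over $|z|<r$. Then $|\bar F|\le CMr^{-2d-1}$ and $\|F-\bar F\|_1\le CMr^\kappa$. Choose $r$ so that the first bound equals $\lambda/2$. Chebyshev's inequality gives \eqref{sob}.
\end{proof}

\section{Accommodating both nonlinearities and deriving the energy estimates}

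Given $z_0$, $\mu\in\R$ and $k,r>0$, let $\tau=k^{1-p}\big(\beta(\mu+k)-\beta(\mu)\big)r^\sigma$ and
\begin{equation}\label{scale}
\tilde u(z)=\frac{u\big(z_0\circ(\tau t,\tau rx,rv)\big)-\mu}{k},\qquad
\tilde\beta(a)=\frac{\beta(\mu+ka)-\beta(\mu)}{\beta(\mu+k)-\beta(\mu)} .
\end{equation}
If $u$ is an energy solution, then $\tilde u$ is an energy solution of an equation with nonlinearity $\tilde\beta$ and the same data. The right-hand side is multiplied by $r^\sigma k^{1-p}$, and $Q_{z_0}(\rho\tau,\rho r)$ becomes $Q_\rho$. The reflection
\begin{equation}\label{refl}
u\mapsto1-u,\qquad\beta\mapsto1-\beta(1-\cdot),\qquad f\mapsto-f
\end{equation}
also preserves the class of energy solutions and the data.

We collect the source and the negative part of $u$ in
\[
G(z)=|f(z)|+\int_{\R^d}(u')_-^{p-1}\,dm .
\]
Under \eqref{scale} with $\mu=0$, this quantity is multiplied by $r^\sigma k^{1-p}$. In the next two lemmas, $u$ is an energy solution in a cylinder $Q=Q(\tau,r)$, and
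\begin{equation}\label{H}
\beta(0)=0,\quad\beta(1)=1,\qquad u\ge0\ \text{ and }\ G\le1\ \text{ a.e. in }Q .
\end{equation}

By \eqref{doub}, each half of an interval carries a fraction of its $d\beta$-measure between $1/(1+D_0)$ and $D_0/(1+D_0)$. Comparison with dyadic intervals gives $\gamma_0\in(0,1]$, depending only on $D_0$, such that
\begin{equation}\label{bi}
c\,(a_2-a_1)^{1/\gamma_0}\le\beta(a_2)-\beta(a_1)\le C(a_2-a_1)^{\gamma_0},\qquad0\le a_1\le a_2\le2 .
\end{equation}
Fix a level $0<k\le2$ and write $w=(k-u)_+$ and $\J=\J_k^-(u)$. We have $\J\ge\frac w2\big(\beta(u+\frac w2)-\beta(u)\big)$. Thus, where $u,u'\ge0$, \eqref{bi} implies
\begin{equation}\label{J}
c\,w^{1+1/\gamma_0}\le\J\le Cw,\qquad|\J-\J'|\le C|w-w'|^{\gamma_0}.
\end{equation}
By the symmetry of $K$, the lower sign in \eqref{ent} gives, for test functions $\psi\ge0$,
\begin{equation}\label{basic}
-\int\J\,Y\psi\,dz\le\iint_{\{u<u'\}}I(\psi)K\,dv'dz+\int|f|w\psi\,dz,
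\end{equation}
where
\begin{equation}\label{I}
I(\psi)=\begin{cases}
-(u'-u)^{p-1}w\psi,&u'\ge k,\\
-(w-w')^p\psi+(w-w')^{p-1}w'(\psi'-\psi),&u'<k.
\end{cases}
\end{equation}
In the rest of this section the equation is used only through \eqref{basic}.

A \emph{cutoff} in $Q$ is a Lipschitz function $0\le\zeta\le1$ on $\{t<0\}$ that vanishes outside $Q$ and near its bottom and lateral boundary. It need not vanish at $t=0$. To use it in \eqref{basic}, we multiply the test function by a nonincreasing function of $t$ vanishing near $0$, discard the resulting nonnegative term on the left, and let this function increase to $1$.

\begin{lemma}\label{energy}
Assume \eqref{H}. Let $\zeta$ be a cutoff with $|\nabla_v\zeta|\le L$, where $L\ge1$, and let $A=\{u<k,\ \zeta>0\}$. Then
\begin{multline*}
\iint\min\{\zeta,\zeta'\}^p|w-w'|^p\,dm\,dz+\iint\zeta^pw\,(u'-k)_+^{p-1}\,dm\,dz\\
\le C\big(L^\sigma+\|Y\zeta\|_\infty\big)|A| .
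\end{multline*}
\end{lemma}

\begin{proof}
We claim that, on $\{u<u'\}$,
\[
I(\zeta^p)\le-\tfrac12\zeta^p\big[(w-w')^p+w(u'-k)_+^{p-1}\big]+Cw^{p-1}w'(\zeta'-\zeta)_+^p .
\]
If $u'\ge k$, then $w'=0$, and $u'-u=w+(u'-k)$ wherever $w>0$. This proves the claim in that case. If $u'<k$, use
\[
(\zeta')^p-\zeta^p\le C\zeta^{p-1}(\zeta'-\zeta)_++C(\zeta'-\zeta)_+^p,
\]
Young's inequality and $w'\le w$.

The last term in the claim vanishes unless $(t,x,v')\in A$, and then $w'\le2$. For such a point,
\[
\int_{\R^d}\frac{w^{p-1}(\zeta'-\zeta)_+^p}{|v-v'|^{d+\sigma}}\,dv
\le C\int_{\R^d}\frac{\min\{1,L|a|\}^p}{|a|^{d+\sigma}}\,da+CG(t,x,v')\le CL^\sigma,
\]
because $w\le2+u_-$ and $0<\sigma<p$. The two remaining terms in \eqref{basic} are bounded by $C(1+\|Y\zeta\|_\infty)|A|$.
\end{proof}

From now on $\gamma=s\gamma_0$ and $\kappa=\gamma/(2+\gamma)$.

\begin{lemma}\label{reg}
Let $\frac12\le\rho_1<\rho_2\le3$, assume \eqref{H} in $Q_{\rho_2}$, and put $A=\{u<k\}\cap Q_{\rho_2}$. There is a function $F$ with
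\[
\J\,1_{Q_{\rho_1}}\le F\le\J\,1_{Q_{\rho_2}}
\]
that satisfies \eqref{trans} and \eqref{sob} with $M=C(\rho_2-\rho_1)^{-p}|A|$.
\end{lemma}

\begin{proof}
Let $\ell=(\rho_2-\rho_1)/4$. By Lemma~\ref{energy},
\[
E:=\int_{Q_{\rho_1+2\ell}}\int_{B_{\rho_1+2\ell}}|w-w'|^p\,dm\,dz\le C\ell^{-p}|A| .
\]
Take a cutoff $\zeta$ in $Q_{\rho_1+\ell}$, equal to $1$ in $Q_{\rho_1}$, with Lipschitz constant at most $C/\ell$. Let $F=\J\zeta$, extended by zero to $t\ge0$. We verify the assumptions of Lemma~\ref{hypo}. Clearly $\|F\|_1\le C|A|$.

Let $|a|\le\ell$. Comparing $w(v+a)$ and $w(v)$ with $w(v')$, and averaging over $|v'-v|<|a|$, we obtain
\[
\int_{Q_{\rho_1+\ell}}|w(t,x,v+a)-w(t,x,v)|^p\,dz\le C|a|^\sigma E .
\]
The integrand vanishes outside a set of measure $2|A|$. By \eqref{J} and H\"older's inequality,
\[
\|F(\cdot,\cdot,\cdot+a)-F\|_1\le C(|a|^\sigma E)^{\gamma_0/p}|A|^{1-\gamma_0/p}+C\frac{|a|}{\ell}|A|\le M|a|^\gamma .
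\]
For $|a|>\ell$ the same bound follows from $\|F\|_1\le C|A|$.

Now let $\varphi\ge0$ be smooth and take $\psi=\zeta\varphi$ in \eqref{basic}. By \eqref{I},
\[
I(\psi)\le(w-w')^{p-1}w'(\psi'-\psi)_+,
\]
and the right side vanishes unless $(t,x,v')\in A\cap Q_{\rho_1+\ell}$. By H\"older's inequality, the pairs with $|v-v'|<\ell$ contribute at most
\[
\frac C\ell\|\varphi\|_*\,E^{1-1/p}\Big(|A|\int_{B_1}|a|^{p-d-\sigma}\,da\Big)^{1/p}\le C\ell^{-p}|A|\,\|\varphi\|_* .
\]
Since $G\le1$, the other pairs contribute at most $C\ell^{-\sigma}|A|\,\|\varphi\|_\infty$. The terms containing $f$ and $\J\varphi Y\zeta$ are at most $C\ell^{-1}|A|\,\|\varphi\|_\infty$. Hence $-\int FY\varphi\,dz\le M\|\varphi\|_*$.
\end{proof}

When $\beta(0)=0$, we put
\[
\theta(k)=k^{1-p}\beta(k)
\]
and call $Q_{z_0}(\tau,r)$ \emph{intrinsic for the level} $k$ if $\tau=\theta(k)r^\sigma$.

\begin{lemma}\label{DG}
There is $\nu\in(0,1)$, depending only on the data, with the following property. Let $\beta(0)=0$, and let $u$ be an energy solution in a cylinder $Q=Q_{z_0}(\tau,r)$ that is intrinsic for a level $k>0$. Assume that $u\ge0$ and $G\le k^{p-1}r^{-\sigma}$ in $Q$.
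\begin{enumerate}
\item[(a)] If $|\{u<k\}\cap Q|\le\nu|Q|$, then $u\ge k/2$ a.e. in $Q_{z_0}(\tau/2,r/2)$.
\item[(b)] If $t_0-\nu\tau\le t_1<t_0$ and $u\ge k$ a.e. in $Q\cap\{t_1<t<t_1+\eps\}$ for some $\eps>0$, then $u\ge k/2$ a.e. in $Q_{z_0}(\tau/2,r/2)\cap\{t>t_1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{scale} we may assume that $k=1$, $Q=Q_1$ and \eqref{H} holds. Let
\[
k_n=\rho_n=\tfrac12+2^{-n-1},\qquad A_n=\{u<k_n\}\cap Q_{\rho_n}.
\]
Apply Lemma~\ref{reg} at the level $k_n$ with radii $\rho_{n+1}<\rho_n$. By \eqref{J}, the resulting $F$ is at least $C^{-n-1}$ on $A_{n+1}$. So \eqref{sob} gives
\[
|A_{n+1}|\le C^{n+1}|A_n|^{1+\kappa/(2d+1)} .
\]
If $|A_0|$ is small in terms of the data, this recursion forces $|A_n|\to0$. This proves (a).

For (b), redefine $u=1$ and $f=0$ for $t\le t_1$. At every level not exceeding $1$, both $w$ and $\J$ then vanish in $Q\cap\{t<t_1+\eps\}$. Hence \eqref{basic} still holds in $Q$ at these levels, and the proof of (a) applies. Its hypothesis holds because $|Q\cap\{t>t_1\}|\le\nu|Q|$.
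\end{proof}

\section{Continuity analysis}

Let $\eta\in(0,\frac13)$ be a small number, to be fixed in terms of the data. Until Subsection~\ref{last}, $u$ is an energy solution in $Q_{1/\eta}$, with $\beta(0)=0$ and $\beta(1)=1$, and
\begin{equation}\label{norm}
0\le u\le1,\qquad|f|+\int_{\R^d}\dist\big(u',[0,1]\big)^{p-1}dm\le\eta^{p-1}\qquad\text{a.e. in }Q_{1/\eta}.
\end{equation}
These assumptions are invariant under \eqref{refl}. They imply the condition $G\le k^{p-1}r^{-\sigma}$ whenever $k\ge\eta$ and $r\le1$. They also imply it for any fixed $k$ and bounded $r$, once $\eta$ is small enough.

The time scales at the two ends of the range of $u$ are
\[
\theta^-(k)=\theta(k),\qquad\theta^+(k)=k^{1-p}\big(1-\beta(1-k)\big).
\]
Both are continuous and equal $1$ at $k=1$. Given $\delta\in(0,1)$, at least one of the following therefore holds.

\medskip
\noindent\textbf{The first alternative.} There are levels $k^-,k^+\in[\eta,1]$ such that
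\begin{equation}\label{alt1}
\theta^-(k^-)=\theta^+(k^+)=\delta .
\end{equation}

\noindent\textbf{The second alternative.} Possibly after the reflection \eqref{refl},
\begin{equation}\label{alt2}
\theta(k)\ge\delta\qquad\text{for all }k\in[\eta,1].
\end{equation}

The first alternative will determine $\delta$. We choose $\eta$ afterwards.

\subsection{Reducing the oscillation under the first alternative}

Here the cylinder $Q(\delta,1)$ is intrinsic at both ends. We show that Lemma~\ref{DG}(a) applies at one of them.

\begin{lemma}\label{fast}
There are $\delta,\eta_0\in(0,1)$, depending only on the data, such that if $\eta\le\eta_0$ and \eqref{alt1} holds, then either $u\ge\eta/2$ a.e. in $Q(\delta/2,1/2)$, or $u\le1-\eta/2$ a.e. there.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $\delta$, $\eta$ and $k^\pm$. We write $o(1)$ for quantities that tend to zero with $\delta$, at a rate depending only on the data. By \eqref{alt1} we have $\beta(k^-)\le\delta$ and $1-\beta(1-k^+)\le\delta$, so $k^\pm=o(1)$ by \eqref{bi}. Put
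\[
U(t,x,v)=u(\delta t,\delta x,v),\qquad b=\beta(U).
\]
By \eqref{scale}, both $U/k^-$ and $(1-U)/k^+$ satisfy \eqref{H} in $Q_3$, each with its rescaled nonlinearity. Suppose the conclusion fails. Lemma~\ref{DG}(a) then gives
\begin{equation}\label{both}
|\{U<k^-\}\cap Q_1|>\nu|Q_1|,\qquad|\{U>1-k^+\}\cap Q_1|>\nu|Q_1| .
\end{equation}

\emph{Step 1: two weights in $(t,x)$.} Apply Lemma~\ref{reg} to $U/k^-$ and to $(1-U)/k^+$, at the level $2$ and with radii $1$ and $2$. Call the resulting functions $F^-$ and $F^+$, and let $a^\pm(t,x)=\int F^\pm\,dv$. These weights vanish outside $(-2,0)\times B_4$. By \eqref{J}, \eqref{both} and \eqref{trans},
\begin{equation}\label{a}
0\le a^\pm\le C,\qquad\|a^\pm\|_1\ge c,\qquad\|a^\pm(\cdot,\cdot+y)-a^\pm\|_1\le C|y|^\kappa .
\end{equation}

For $t_1,t_2\in(-2,0)$ and $y,v\in\R^d$, write $x_j=y+t_jv$. Then $dx_1dx_2=|t_1-t_2|^d\,dy\,dv$. Define
\[
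P=a^-(t_1,x_1)\,a^+(t_2,x_2),\qquad d\pi=1_{\{|t_1-t_2|\ge c_1\}}\,dt_1\,dt_2\,dy\,dv .
\]
We fix $c_1\in(0,1)$, depending only on the data, so that
\begin{equation}\label{lower}
\int P\,d\pi\ge2^{-d}\big(\|a^-\|_1\|a^+\|_1-Cc_1\big)\ge c_2>0 .
\end{equation}
If $|x_1|,|x_2|\le5$ and $|t_1-t_2|\ge c_1$, then $|v|\le R:=10/c_1$ and $|y|\le2R+5$. Put $R_1=4R+6$ and $\eta_0=1/(2R_1)$.

\emph{Step 2: the values of $b$ over the weights.} Apply Lemma~\ref{energy} to $U/k^-$ at the level $2$, with a cutoff in $Q_3$ equal to $1$ in $Q_2$. Its second term and the bound $\J\le Cw$ give
\[
\iint a^-(t,x)\int_{B_R}(U-2k^-)_+^{p-1}\,dv\,dx\,dt\le C(k^-)^{p-1}.
\]
For small $\delta$, the part of this region where $U>\sqrt{k^-}$ therefore has $a^-$-weighted measure at most $C(k^-)^{(p-1)/2}$. On the remaining part, $b\le C(k^-)^{\gamma_0/2}$. The same reasoning applies at the upper end. With $b_j=b(t_j,x_j,v)$, we conclude that
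\begin{equation}\label{ends}
\int Pb_1\,d\pi+\int P(1-b_2)\,d\pi
\le C\iint\!\int_{B_R}\big[a^-b+a^+(1-b)\big]\,dv\,dx\,dt=o(1).
\end{equation}

\emph{Step 3: $b$ is almost freely transported.} Apply Lemma~\ref{energy} to $u$ at the level $1$. Use a cutoff in $Q(2\delta R_1,2R_1)$, equal to $1$ in $Q(\delta R_1,R_1)$, with $|\nabla_v\zeta|\le C$ and $|Y\zeta|\le C/\delta$. After changing variables,
\[
\int_{Q_{R_1}}\int_{B_{R_1}}|U-U'|^p\,dm\,dz\le C/\delta .
\]
In the equation for $U$, the diffusion and the source carry a factor $\delta$. Let $\varphi$ be a test function in $Q_{R_1}$ supported in $\{|v|\le R\}$. We use H\"older's inequality for the pairs with $|v-v'|<1$ and \eqref{norm} for the others. This gives
\[
\Big|\int b\,Y\varphi\,dz\Big|\le C\delta\big(\delta^{-(p-1)/p}+1\big)\|\varphi\|_*\le C\delta^{1/p}\|\varphi\|_* .
\]
Take $\varphi=\chi(t)\psi(x-tv,v)$, where $\chi$ approximates the indicator of the interval between $t_1$ and $t_2$. If $t_1,t_2$ are Lebesgue points of the $L^1$-valued map $t\mapsto b(t,y+tv,v)$, we obtain
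\begin{equation}\label{free}
\Big|\iint(b_2-b_1)\,\psi(y,v)\,dy\,dv\Big|\le C\delta^{1/p}\|\psi\|_{C^1}
\end{equation}
for all $\psi\in C^1$ supported in $\{|y|\le2R+5,\ |v|\le R\}$.

\emph{Step 4: conclusion.} Define $P_\eps$ like $P$, with $a^\pm$ mollified in $x$ at scale $\eps<1$. By \eqref{a}, $\int|P-P_\eps|\,d\pi\le C\eps^\kappa$. For fixed $t_1,t_2$ with $|t_1-t_2|\ge c_1$, the function $P_\eps$ is admissible in \eqref{free}, and its $C^1$ norm is at most $C/\eps$. We multiply the identity
\[
1=b_1+(1-b_2)+(b_2-b_1)
\]
by $P$ and integrate. From \eqref{lower}, \eqref{ends} and \eqref{free},
\[
c_2\le o(1)+C\eps^\kappa+C\delta^{1/p}/\eps .
\]
Choosing first $\eps$ and then $\delta$ small gives a contradiction.
\end{proof}

\subsection{Reducing the oscillation under the second alternative}

The number $\delta$ is now fixed. Our first lemma spreads a lower bound in the velocity variable. It does not use \eqref{alt2}.

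\begin{lemma}\label{jump}
For each $\lambda\in(0,1)$ there is $k_\lambda\in(0,1)$, depending only on $\lambda$ and the data, such that the following holds for $\eta$ small in terms of the same quantities. Let $O\subset\R^{1+d}$ be an open set whose $\lambda$-neighbourhood lies in $\{t<0,\ |(t,x)|<1/\lambda\}$. Suppose that
\[
\big|\{v\in B_{1/\lambda}:u(t,x,v)\ge\lambda\}\big|\ge\lambda
\]
for a.e. $(t,x)$ in that neighbourhood. Then $u\ge k_\lambda$ a.e. in $O\times B_{1/\lambda}$.
\end{lemma}

\begin{proof}
Let $\tau_0=\lambda^2/20$. For $k\le\lambda/4$ put
\[
r=\min\big\{1,(\tau_0/\theta(k))^{1/\sigma}\big\},\qquad\tau=\theta(k)r^\sigma\le\tau_0 .
\]
Let $z_0\in O\times B_{1/\lambda}$. The projection of $Q_{z_0}(2\tau,2r)$ on the $(t,x)$ variables lies in the $\lambda$-neighbourhood of $O$. Hence
\[
\int_{\R^d}(u'-2k)_+^{p-1}\,dm\ge c(\lambda)>0\qquad\text{a.e. in }Q_{z_0}(2\tau,2r).
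\]
We take $\eta\le k$ so small that these cylinders lie in $Q_{1/\eta}$. Rescale by \eqref{scale} and use the second term of Lemma~\ref{energy} at the level $2$. This yields
\[
c(\lambda)\,\frac{|\{u<k\}\cap Q_{z_0}(\tau,r)|}{|Q(\tau,r)|}\le Ck^{p-1}r^{-\sigma}
=C\max\Big\{k^{p-1},\frac{\beta(k)}{\tau_0}\Big\}.
\]
By \eqref{bi} we can fix $k$, in terms of $\lambda$ and the data, so that the ratio of measures is at most $\nu$. Lemma~\ref{DG}(a) gives $u\ge k/2$ a.e. in $Q_{z_0}(\tau/2,r/2)$. As $z_0$ varies, these open cylinders cover $O\times B_{1/\lambda}$.
\end{proof}

Next we turn a bound in measure into a pointwise bound on a small box.

\begin{lemma}\label{seed}
Suppose that $|\{u>\frac12\}\cap Q_1|\ge\alpha_0>0$. Then $u\ge\frac18$ a.e. in some box
\[
\{|t-t_*|<4\eps,\ |x-x_*|<4\eps,\ |v-v_*|<4\eps\}\subset Q_2,
\]
where $\eps>0$ depends only on $\alpha_0$ and the data.
\end{lemma}

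\begin{proof}
Let $F$ be given by Lemma~\ref{reg} at the level $\frac12$, with radii $2$ and $3$. It vanishes on $Z=\{u>\frac12\}\cap Q_1$, and $F\ge c$ on $\{u<\frac14\}\cap Q_2$. Let $\tau=\theta(\frac14)r^\sigma$, and note that $c\le\theta(\frac14)\le C$. For small $r$, we have $Q_{z_0}(\tau,r)\subset Q_2$ for all $z_0\in Q_1$. Averaging \eqref{trans} over $z\in Q(\tau,r)$ gives
\[
\int_Z\frac{|\{u<\frac14\}\cap Q_{z_0}(\tau,r)|}{|Q(\tau,r)|}\,dz_0\le C(\tau+r)^\kappa .
\]
Fix $r$, in terms of $\alpha_0$ and the data, so that the right side is less than $\nu\alpha_0$. For some $z_0\in Z$, Lemma~\ref{DG}(a) then gives $u\ge\frac18$ a.e. in $Q_{z_0}(\tau/2,r/2)$. Since $|v_0|\le1$, this cylinder contains a box of the required size.
\end{proof}

We now carry this bound to the origin. It can be transported only for a short time at first, because the box is narrow in $x$. We use that time to spread it over a large ball of positions, by means of large velocities.

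\begin{lemma}\label{slow}
Assume \eqref{alt2} and $|\{u>\frac12\}\cap Q_1|\ge\alpha_0>0$. If $\eta$ is small in terms of $\alpha_0$ and the data, then $u\ge\eta$ a.e. in $Q_\eta$.
\end{lemma}

\begin{proof}
Take the box of Lemma~\ref{seed}. It satisfies $-2<t_*\le-4\eps$ and $|x_*|<4$. Fix
\[
T=\frac2\nu,\quad R=\Big(\frac T\delta\Big)^{1/\sigma},\quad L=TR+1,\quad\tau=\min\{\eps,\delta\},\quad h=\nu\tau .
\]
The levels $k_1,k_2$ below, and the bounds for all radii and velocities, depend only on $\alpha_0$ and the data. We may thus take $\eta$ so small that $k_1,k_2\ge\eta$, that all cylinders lie in $Q_{1/\eta}$, and that the smallness conditions of Lemmas~\ref{DG} and~\ref{jump} hold.

\emph{Step 1: a jump in velocity.} Apply Lemma~\ref{jump} to
\[
O_1=\{|t-t_*|<3\eps,\ |x-x_*|<3\eps\},
\]
with $\lambda$ so small that its hypotheses hold and $1/\lambda\ge1+(L+4)/h$. We obtain $k_1\in(0,1)$ such that
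\begin{equation}\label{s1}
u\ge k_1\qquad\text{a.e. in }O_1\times B_{1+(L+4)/h}.
\end{equation}

\emph{Step 2: a short flight.} Let $r_1=(\tau/\theta(k_1))^{1/\sigma}$. Since $\delta\le\theta(k_1)\le k_1^{1-p}$, we have $(\tau k_1^{p-1})^{1/\sigma}\le r_1\le1$. Consider a point $z_0$ with
\[
|t_0-t_*|<2\eps,\qquad|x_0|<L,\qquad v_0=(x_0-x_*)/h .
\]
The cylinder $Q_{z_0}(\tau,r_1)$ is intrinsic for $k_1$. Its section at time $t_0-h$ is $B_{\tau r_1}(x_*)\times B_{r_1}(v_0)$. This section and the nearby ones lie in the set in \eqref{s1}. By Lemma~\ref{DG}(b),
\[
u\ge k_1/2\qquad\text{a.e. in }Q_{z_0}(\tau/2,r_1/2)\cap\{t>t_0-h\}.
\]
As $z_0$ varies, these open sets cover
\[
\big\{|t-t_*|<2\eps,\ |x|<L,\ |v-(x-x_*)/h|<r_1/2\big\}.
\]
Indeed, for a point of this set it suffices to take $x_0=x$ and $t_0$ slightly larger than $t$.

\emph{Step 3: a second jump.} By Step 2, Lemma~\ref{jump} applies to
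\[
O_2=\{|t-t_*|<\eps,\ |x|<TR\},
\]
with a new $\lambda\le1/R$. Hence there is $k_2\in(0,1)$ such that $u\ge k_2$ a.e. in $O_2\times B_R$.

\emph{Step 4: a long flight.} Let $r_2=(T/\theta(k_2))^{1/\sigma}$. By \eqref{alt2}, we have $(Tk_2^{p-1})^{1/\sigma}\le r_2\le R$. The cylinder $Q(T,r_2)$ is intrinsic for $k_2$, and $t_*>-\nu T$. Step 3 and Lemma~\ref{DG}(b), with $t_1=t_*$, give
\[
u\ge k_2/2\qquad\text{a.e. in }Q(T/2,r_2/2)\cap\{t>t_*\}.
\]
For small $\eta$, this set contains $Q_\eta$ and $k_2/2\ge\eta$.
\end{proof}

The two alternatives combine as follows.

\begin{corollary}\label{osc}
There is $\eta\in(0,\frac13)$, depending only on the data, such that \eqref{norm} implies that either $u\ge\eta/2$ a.e. in $Q_\eta$, or $u\le1-\eta/2$ a.e. in $Q_\eta$.
\end{corollary}

\begin{proof}
Under \eqref{alt1}, use Lemma~\ref{fast} and require $\eta\le\min\{\eta_0,\delta/2\}$.

Assume \eqref{alt2}. Since $c\le\theta^+(\frac12)\le C$, we can fix $r\le1$, depending only on the data, such that $\tau=\theta^+(\frac12)r^\sigma\le1$. If
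\[
|\{u>\tfrac12\}\cap Q(\tau,r)|\le\nu|Q(\tau,r)|,
\]
then Lemma~\ref{DG}(a), applied to $1-u$, gives $u\le\frac34$ a.e. in $Q(\tau/2,r/2)$. This cylinder contains $Q_\eta$ for small $\eta$. Otherwise Lemma~\ref{slow} applies, with $\alpha_0$ depending only on the data.
\end{proof}

\subsection{Proving Theorem~\ref{main}}\label{last}

We fix $\eta$ as in Corollary~\ref{osc} and iterate.

\begin{theorem}\label{quant}
There is $\alpha>0$, depending only on the data, with the following property. Let $I_0$ be a closed interval of length $\omega>0$, let $R>0$, and put $T=\omega^{1-p}|\beta(I_0)|R^\sigma$. Let $u$ be an energy solution in $Q_{z_0}(T,R)$ such that, a.e. in this cylinder,
\begin{equation}\label{start}
u\in I_0,\qquad|f|+\int_{\{|v'-v_0|\ge R\}}\frac{\dist(u',I_0)^{p-1}}{|v'-v_0|^{d+\sigma}}\,dv'\le\frac{\omega^{p-1}}{R^\sigma}.
\end{equation}
Then
\[
\essosc_{Q_{z_0}(\rho T,\rho R)}u\le2\rho^\alpha\omega\qquad\text{for all }0<\rho\le1 .
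\]
\end{theorem}

\begin{proof}
By \eqref{scale} we may assume that $z_0=0$, $T=R=1$ and $I_0=\beta(I_0)=[0,1]$. Let $\xi,\eps\in(0,1)$ be numbers to be fixed below, with $2^p\eps^\sigma\le1$. Put
\[
\omega_i=(1-\eta/2)^i,\qquad R_i=\eps^i .
\]
We construct nested closed intervals $I_i$ of length $\omega_i$, each sharing an endpoint with the previous one, such that
\begin{equation}\label{ind}
u\in I_i\quad\text{a.e. in }Q^i=Q(T_i,R_i),\qquad T_i=\omega_i^{1-p}|\beta(I_i)|R_i^\sigma .
\end{equation}
Any such $I_{i+1}$ contains a half of $I_i$, so \eqref{doub} gives
\begin{equation}\label{ratio}
\frac{\eps^\sigma}{1+D_0}\le\frac{T_{i+1}}{T_i}\le2^{p-1}\eps^\sigma .
\end{equation}
In particular the cylinders are nested.

Suppose that \eqref{ind} holds up to the index $i$, and let $z\in Q^i$ with $|v|\le R_i/2$. The function $\dist(u',I_i)$ vanishes for $|v'|<R_i$. It is at most $\omega_j$ for $|v'|<R_j$, $j<i$, and it never exceeds $1+\dist(u',I_0)$. Moreover, $|v-v'|\ge|v'|/2$ when $|v'|\ge R_i$. By \eqref{start},
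\[
|f|+\int_{\R^d}\dist(u',I_i)^{p-1}dm\le C+C\sum_{j=0}^{i-1}\omega_j^{p-1}R_{j+1}^{-\sigma}\le C_2\,\omega_i^{p-1}R_i^{-\sigma}.
\]
The last step uses $\omega_j\le2^{i-j}\omega_i$ and $2^{p-1}\eps^\sigma\le\frac12$. The constant $C_2$ does not depend on $\eps$ or $\xi$.

Apply \eqref{scale} with $\mu=\min I_i$, $k=\omega_i$ and $r=\xi R_i$, so that $\tau=\xi^\sigma T_i$. The rescaled solution satisfies \eqref{norm} if
\[
\xi\le\eta/2,\qquad\xi^\sigma\le\eta,\qquad C_2\,\xi^\sigma\le\eta^{p-1}.
\]
We fix such a $\xi$. Corollary~\ref{osc} provides $I_{i+1}$ with $u\in I_{i+1}$ a.e. in $Q(\eta\xi^\sigma T_i,\eta\xi R_i)$. Now fix $\eps$ so that also $\eps\le\eta\xi$ and $2^{p-1}\eps^\sigma\le\eta\xi^\sigma$. By \eqref{ratio} this cylinder contains $Q^{i+1}$, and the induction is complete.

Let $\eps_1=\min\{\eps,\eps^\sigma/(1+D_0)\}$ and define $\alpha$ by $\eps_1^\alpha=1-\eta/2$. If $\eps_1^{i+1}<\rho\le\eps_1^i$, then $Q_\rho\subset Q^i$ by \eqref{ratio}. The oscillation in $Q_\rho$ is thus at most $\omega_i\le2\omega_{i+1}\le2\rho^\alpha$.
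\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S\subset\Omega$ be compact. Choose $I_0$ containing the essential range of $u$ in a compact neighbourhood of $S$. There is $R_0>0$ such that, for $z_0$ near $S$ and $(t,x)$ near $(t_0,x_0)$, the integrand in \eqref{start} vanishes when $|v'-v_0|<R_0$. The left side of the inequality in \eqref{start} therefore stays bounded as $R\to0$. Hence \eqref{start} holds with one small $R$ for all $z_0$ near $S$.

For $z\in S$ and small $\ell$, the Euclidean ball of radius $\ell$ about $z$ lies in $Q_{z_0}(\rho T,\rho R)$, where $z_0=z+(\ell,0,0)$ and $\rho=C(S,T,R)\sqrt\ell$. By Theorem~\ref{quant}, the essential oscillation of $u$ in this ball is at most a constant times $\ell^{\alpha/2}$. So $u$ has a locally H\"older continuous representative. The assertion about weak solutions follows from Lemma~\ref{chain}.
\end{proof}

The scale invariance of the estimate also gives a Liouville theorem.

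\begin{corollary}
Every bounded energy solution of \eqref{eq} with $f=0$ in $(-\infty,0)\times\R^d\times\R^d$ is constant.
\end{corollary}

\begin{proof}
Let $I_0$ contain the range of $u$. Then \eqref{start} holds with $z_0=0$ for every $R$. In Theorem~\ref{quant}, let first $R\to\infty$ and then $\rho\to0$.
\end{proof}

\end{document}
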